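\documentclass[11pt]{article}
\usepackage[a4paper,scale={.82,.8}]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{H\"older estimates for non-local transport-diffusion\\ along a compressible BMO field: a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vasilyev and Vigneron proved H\"older estimates for $\partial_t\theta+(-\Delta)^{\alpha/2}\theta=v\cdot\nabla\theta$ along BMO fields such that $(\div v)_-$ is small in $L^{d/\alpha}$. We remove the smallness, and weak $L^{d/\alpha}$ is enough. In the critical case $\alpha=1$, we then determine when the divergence can be left unconstrained. If $v=v_1+v_2$ with $\|v_1\|_{L^\infty}\le M$ and $\|v_2\|_{\BMO}\le K$, H\"older estimates hold when $K(1+M)$ is small. When $d\ge2$, $M>0$ and $K(1+M)$ is large, a smooth solution can lose continuity in finite time, even if $\div v_2=0$. This disproves the universal estimate conjectured by Vasilyev and Vigneron. A BMO bound alone is insufficient in every dimension.
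\\[1ex]
\textbf{MSC primary:} 35B65.\\
\textbf{MSC secondary:} 35R11, 35B27, 35Q35.
\end{abstract}

This article concerns the Cauchy problem
\begin{equation}\label{TD}
\partial_t\theta+\Lambda^\alpha\theta=(v\cdot\nabla)\theta,\qquad \theta(0)=\theta_0,
\end{equation}
on $\R^d$ or $\T^d$, where $\Lambda=(-\Delta)^{1/2}$, $0<\alpha\le2$, and $v(t,x)$ is a given field. We ask which bounds on $v$ imply, for some $\beta>0$, the smoothing estimate
\begin{equation}\label{reg}
\forall t\in(0,1],\qquad \|\theta(t)\|_{C^\beta}\le Ct^{-(\beta+\frac dq)/\alpha}\|\theta_0\|_{L^q}
\end{equation}
and the propagation estimate
\begin{equation}\label{prop}
\forall t\ge0,\qquad \|\theta(t)\|_{C^\beta}\le C\|\theta_0\|_{C^\beta}.
\end{equation}

Our main interest is the critical case $\alpha=1$, where two theories coexist. L.~Caffarelli and A.~Vasseur~\cite{CV} proved H\"older regularity for divergence-free fields in $\BMO$, and A.~Kiselev and F.~Nazarov~\cite{KN} gave a second proof by duality. See \cite{DS,NNSW} for later developments with $\div v=0$. L.~Silvestre~\cite{Sil} made no assumption on the divergence, but required $v\in L^\infty$ (and $v\in C^{1-\alpha}$ if $\alpha<1$). In super-critical classes of fields, continuity can be lost~\cite{SVZ}.

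I.~Vasilyev and F.~Vigneron~\cite{VV} were able to treat compressible BMO fields. For $d>\alpha$, they obtained \eqref{reg} with $q\ge2$, and \eqref{prop}, when $v\in\BMO$ ($v\in C^{1-\alpha}$ if $\alpha<1$) and $\|(\div v)_-\|_{L^{d/\alpha}}$ is at most a Sobolev constant. They also conjectured a universal result for $v=v_1+v_2$, with $v_1\in L^\infty$, $v_2\in\BMO$ and $(\div v_2)_-$ small, which would contain both theories.

\bigskip
Our first result removes the smallness assumption of~\cite{VV}. We call a function \emph{regular} if it is smooth and bounded, with bounded derivatives of all orders. The estimates are a priori estimates: $v$ and $\theta_0$ are regular, but the constants depend only on the parameters in the statement. All norms of $v$ are taken in $x$, uniformly in $t$.

\begin{thm}\label{thmA}
The ambient space is $\R^d$ or $\T^d$, with $d\ge1$.
\begin{enumerate}
\item[(a)] Let $0<\alpha\le1$. Assume $[v]_{1-\alpha}\le K$ if $\alpha<1$, and $\|v\|_{\BMO}\le K$ if $\alpha=1$. Assume that, for some $N<\infty$, all $t$, and all sets $E$ of finite positive measure,
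\begin{equation}\label{weak}
\int_E(\div v(t))_-\le N|E|^{1-\alpha/d}.
\end{equation}
Then there is $\beta=\beta(d,\alpha,K,N)>0$ such that \eqref{prop} holds, and \eqref{reg} holds for $1+N/\sigma<q\le\infty$. Here $\sigma=\sigma(d,\alpha)>0$.
\item[(b)] Let $1<\alpha\le2$ and $\|v\|_{\BMO}\le K$. Then \eqref{reg} and \eqref{prop} hold for all $0<\beta<1$ and $1\le q\le\infty$, with no condition on $\div v$.
\end{enumerate}
\end{thm}

For $d>\alpha$, condition \eqref{weak} says that $(\div v)_-$ is bounded in weak $L^{d/\alpha}$. It is implied by $\|(\div v)_-\|_{L^{d/\alpha}}\le N$. Part (b) is a routine perturbation result, included to cover the whole range of~$\alpha$.

One would like to drop \eqref{weak} altogether when $\alpha=1$. The next two theorems show how far this is possible. Consider fields of the form
\begin{equation}\label{class}
v=v_1+v_2,\qquad \|v_1\|_{L^\infty}\le M,\qquad \|v_2\|_{\BMO}\le K.
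\end{equation}

\begin{thm}\label{thmB}
Let $\alpha=1$ and $d\ge1$. There is $c_d>0$ such that, if $v$ satisfies \eqref{class} with
\[
K(1+M)\le c_d,
\]
then \eqref{reg} with $q=\infty$ and \eqref{prop} hold on $\R^d$ and on $\T^d$, with $\beta$ and $C$ depending only on $d$ and $M$.
\end{thm}

\begin{thm}\label{thmC}
Let $\alpha=1$ and $\theta_0=\sin x_1$. There are constants $C_d$ with the following properties.
\begin{enumerate}
\item[(a)] Let $d\ge2$, $M>0$ and
\[
K(1+M)\ge C_d.
\]
There are $T\le1$ and smooth fields $v_1,v_2$ on $[0,T)\times\T^d$, satisfying \eqref{class} and $\div v_2=0$, such that the solution of \eqref{TD} has no continuous extension to $[0,T]\times\T^d$. At each time, one of the fields $v_1,v_2$ vanishes identically.
\item[(b)] If $d=1$, the same loss of continuity occurs for a smooth field on $[0,T)\times\T$ with $\|v\|_{\BMO}\le60$.
\item[(c)] If $d\ge2$, there is a sequence of regular \emph{time-independent} fields on $\R^d$, bounded in $\BMO$, for which the functions $\theta(1,\cdot)$ are not equicontinuous. If $d\ge3$, $M>0$ and $K(1+M)\ge C_d$, these fields can be chosen to satisfy \eqref{class} with $\div v_2=0$.
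\end{enumerate}
\end{thm}

Thus, for $d\ge2$, the condition of theorem~\ref{thmB} is optimal up to a dimensional constant, for every $M>0$, and the conjecture of~\cite{VV} is false. The estimate of~\cite{CV} does not survive arbitrarily small bounded perturbations of the field. The estimate of~\cite{Sil} survives BMO perturbations of size $c_d/(1+M)$, and not of size $C_d/(1+M)$.

The threshold can be understood as follows. A field bounded by a large $M$ can concentrate the dual solution until its entropy is of order $M^2$, and no further. A divergence-free BMO field of size $K$, correlated with this concentration, then produces an effective velocity of order $KM^2$. When that exceeds $M$, the process can be iterated.

\begin{rmk}
We have not optimized $\sigma$. For some of the fields covered by~\cite{VV}, their range $q\ge2$ may therefore be wider than that of theorem~\ref{thmA}(a). For $d=1$, we do not prove that theorem~\ref{thmB} is sharp as $M\to\infty$.
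\end{rmk}

Our positive results use the dual evolution of~\cite{KN}, in the conservative form of~\cite{VV}. For theorem~\ref{thmA}, a level-set argument replaces the energy estimate. It is in the spirit of comparison by mass concentration, see~\cite{VaVo}. Theorem~\ref{thmB} rests on a Krylov-type estimate. We smooth the dual equation by a semigroup, and we control the quotient of the smoothed flux by the smoothed density. This device is used with the heat flow in the recent proof of Aleksandrov estimates for second-order equations presented in~\cite{LMMNSZ}. Here we use the Poisson semigroup, and we need in addition a Jacobian cancellation and a way to handle unbounded coefficients. For non-local operators with rough kernels, integral estimates of this kind can fail~\cite{JX}. The counterexamples combine the classical correctors of periodic homogenization (see~\cite{CCKW} for L\'evy-type operators) with oscillatory iterations in the style of convex integration.

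\bigskip
In \S\ref{s:dual}, H\"older regularity is reduced to an integrability estimate for the dual equation. That estimate is proved under \eqref{weak} in \S\ref{s:level}, and under \eqref{class} in \S\ref{s:poisson}. In \S\ref{s:hom}, we show that above the threshold every smooth field can be imitated. The theorems are proved in \S\ref{s:proof}, except for the sub-critical case, which is in the appendix.

\paragraph{Notations.}
We write $\T=\R/2\pi\Z$, $a_\pm=\max\{\pm a,0\}$ and $a\wedge b=\min\{a,b\}$. Balls are denoted by $\ball(x,r)$. We set $\|f\|_{\BMO}=\sup_Q\fint_Q|f-\fint_Qf|$, where $Q$ ranges over cubes, and $\|f\|_{C^\beta}=\|f\|_{L^\infty}+[f]_\beta$, where $[f]_\beta$ is the H\"older semi-norm. For functions on $\T^d$, these are the norms of the periodic extension. The Hardy--Littlewood maximal operator is $\mathcal M$. For $\alpha<2$, $\mathcal K(z)=c_{d,\alpha}|z|^{-d-\alpha}$ is the kernel of $\Lambda^\alpha$; on $\T^d$ it is periodized.

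\section{Regularity through the dual conservation law}\label{s:dual}

Fix $t>0$ and put $\bv(s)=v(t-s)$. The dual equation is
\begin{equation}\label{dual}
\partial_s\psi+\Lambda^\alpha\psi+\div(\bv\psi)=0,\qquad 0\le s\le t.
\end{equation}
A \emph{density} is a solution with $\psi_0\in C_c^\infty$, $\psi_0\ge0$ and $\int\psi_0=1$. Since $v$ is regular, the following facts are classical. A density is $C^1$ in $s$ with values in each $W^{k,1}\cap W^{k,\infty}$. It is non-negative, has mass one, and has finite moments of order less than $\alpha$. Moreover,
\begin{equation}\label{transfer}
\int\theta(t)\psi_0=\int\theta(t-s)\psi(s).
\end{equation}
Let $\alpha<2$, let $\varphi$ be a linear combination of densities, and let $E=\{\varphi(s)>\lambda\}$ with $\lambda\ge0$. Then
\begin{equation}\label{levels}
\int_E\partial_s\varphi=-\iint_{E\times E^c}\big(\varphi(x)-\varphi(y)\big)\mathcal K(x-y)\,dx\,dy-\lambda\int_E\div\bv,
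\end{equation}
where the last term is absent if $\lambda=0$. Indeed, the contribution of $E\times E$ to the diffusion cancels by antisymmetry, and $\int\div(\bv(\varphi-\lambda)_+)=0$.

\begin{prop}\label{criterion}
On $\R^d$, let $0<\alpha<1$ and $[v]_{1-\alpha}\le K$, or let $\alpha=1$ and $\|v\|_{\BMO}\le K$. In the second case, assume that there are $L$ and conjugate exponents $p,q$, with $4d\le q<\infty$, such that for every $t$ all densities satisfy
\begin{equation}\label{krylov}
\int_0^r\|\psi(s)\|_{L^p}\,ds\le Lr^{1-d/q},\qquad 0<r\le t\wedge1.
\end{equation}
Then \eqref{reg} for bounded data and \eqref{prop} hold, with $\beta$ and $C$ depending only on $d,\alpha,K,L,q$.
\end{prop}

\begin{proof}
Let $\omega=\alpha/2$ and $0<r\le1$. Let $\psi^1,\psi^2$ be densities whose data are supported in $\ball(x_0,2r)$.

\paragraph{Step 1. Localization.}
Define $\xi$ by $\xi(0)=x_0$ and $\xi'=\fint_{\ball(\xi,r)}\bv$. Let $\Omega(x)=(r^2+|x-\xi|^2)^{\omega/2}$. Then
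\[
\frac d{ds}\int\Omega\,\psi^i=\int\big(-\Lambda^\alpha\Omega+(\bv-\xi')\cdot\nabla\Omega\big)\psi^i,
\]
with $|\Lambda^\alpha\Omega|\le Cr^{\omega-\alpha}$ and $|\nabla\Omega|\le C(r+|x-\xi|)^{\omega-1}$. If $\alpha<1$, then $|\bv-\xi'||\nabla\Omega|\le CKr^{\omega-\alpha}$. If $\alpha=1$, the John--Nirenberg inequality gives $\|\bv-\xi'\|_{L^q(\ball(\xi,2^kr))}\le CK(1+k)(2^kr)^{d/q}$. Summing over dyadic annuli,
\[
\|(\bv-\xi')\cdot\nabla\Omega\|_{L^q}\le CKr^{\omega-1+d/q},
\]
and we use \eqref{krylov}. In both cases there is $A\ge1$ such that
\begin{equation}\label{moment}
\int|x-\xi(s)|^\omega\psi^i(s,x)\,dx\le Ar^\omega,\qquad 0\le s\le t\wedge r^\alpha.
\end{equation}

\paragraph{Step 2. Strict decay of the $L^1$ norm.}
Let $\varphi=\psi^1-\psi^2$ and $m(s)=\int\varphi_+=\int\varphi_-\le1$. The function $m$ is Lipschitz, and for almost every $s$ its derivative is given by \eqref{levels} with $\lambda=0$. In particular it is non-increasing. Let $R=(4A)^{1/\omega}r$ and $\ball=\ball(\xi(s),R)$. As long as $m\ge\frac12$, \eqref{moment} shows that $\int_\ball\varphi_\pm\ge\frac14$, so
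\[
m'\le-cR^{-d-\alpha}\Big(|\ball\setminus E|\int_\ball\varphi_++|\ball\cap E|\int_\ball\varphi_-\Big)\le-c'R^{-\alpha}.
\]
Hence, if $r^\alpha\le t$, then $m(r^\alpha)\le1-\eta$ for some $\eta=\eta(d,\alpha,A)\in(0,\frac12]$.

\paragraph{Step 3. Conclusion.}
Let $\beta\le\omega$. By Jensen's inequality and \eqref{moment}, any bounded $f$ satisfies
\[
\Big|\int f\varphi(s)\Big|\le\frac{[f]_\beta}m\iint|x-y|^\beta\varphi_+(x)\varphi_-(y)\le[f]_\beta\,m^{1-\beta/\omega}(2A)^{\beta/\omega}r^\beta .
\]
(If $m=0$, the left-hand side vanishes.) Fix $\beta$ so small that $\kappa=2^{\beta/\alpha}(1-\eta)^{1-\beta/\omega}(2A)^{\beta/\omega}<1$. Let the two data converge to Dirac masses at points $x,y$ with $|x-y|=r$. Then \eqref{transfer} gives
\[
\frac{|\theta(t,x)-\theta(t,y)|}{r^\beta}\le
\begin{cases}
\kappa\,2^{-\beta/\alpha}[\theta(t-r^\alpha)]_\beta&\text{if } r^\alpha\le t,\\
2A[\theta_0]_\beta&\text{if } r^\alpha\ge t.
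\end{cases}
\]
For any $r>0$, this quotient is also at most $2r^{-\beta}\|\theta_0\|_{L^\infty}$. The finite quantity $S=\sup_{t\le T}[\theta(t)]_\beta$ therefore satisfies $S\le\max\{\kappa S,2A\|\theta_0\|_{C^\beta}\}$, which proves \eqref{prop}. Next let $S'=\sup_{t\le1}t^{\beta/\alpha}[\theta(t)]_\beta$. Distinguishing $2r^\alpha\le t$ from $2r^\alpha>t$, we get $S'\le\max\{\kappa S',4\|\theta_0\|_{L^\infty}\}$. This proves \eqref{reg} for bounded data.
\end{proof}

\section{Integrability of densities under a large compression}\label{s:level}

There is $\sigma=\sigma(d,\alpha)>0$ such that
\begin{equation}\label{sigma}
\int_{E^c}\mathcal K(x-y)\,dy\ge\sigma|E|^{-\alpha/d}
\end{equation}
for every $x$ and every set $E$ of finite positive measure, with the restriction $|E|\le\frac12|\T^d|$ on the torus. Indeed, at least half of the cube of volume $2|E|$ centered at $x$ lies outside $E$.

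\begin{prop}\label{largeDiv}
Let $0<\alpha\le1$ and assume \eqref{weak}, on $\R^d$ or $\T^d$. If $1+N/\sigma<q<\infty$ and $p$ is conjugate to $q$, then every density satisfies
\[
\|\psi(s)\|_{L^p}\le C(d,\alpha,N,q)\,s^{-\frac d{\alpha q}},\qquad 0<s\le t\wedge1.
\]
\end{prop}

\begin{proof}
Put $a=\alpha/d$. Choose $\gamma>p-1$ with $N\gamma<\sigma$, and define
\[
F(s,\lambda)=\int(\psi(s)-\lambda)_+\le1,\qquad G(s,\lambda)=(\lambda s^{1/a})^\gamma F(s,\lambda).
\]
The function $G$ is continuous. It vanishes for $s=0$ and for large $\lambda$, and tends to $0$ uniformly as $\lambda\to0$. So it has a positive maximum on $[0,t\wedge1]\times(0,\infty)$, at some point $(s,\lambda)$ with $s>0$. Let $E=\{\psi(s)>\lambda\}$.

The convex function $F(s,\cdot)$ is touched from above at $\lambda$ by a smooth function, so it is differentiable there. This means that $|\{\psi(s)=\lambda\}|=0$, and consequently $\partial_sF=\int_E\partial_s\psi$. The conditions for a maximum read
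\[
\lambda|E|=\gamma F,\qquad \partial_sF\ge-\frac\gamma{as}F.
\]
On $E\times E^c$ we have $\psi(x)-\psi(y)\ge\psi(x)-\lambda$. Thus \eqref{levels}, \eqref{sigma} and \eqref{weak} give
\[
\partial_sF\le-\sigma|E|^{-a}F+N\lambda|E|^{1-a}=-(\sigma-N\gamma)|E|^{-a}F.
\]
It follows that $s^{1/a}\le C|E|$. On the torus, if $|E|>\frac12|\T^d|$, the same inequality is trivial. Since $\lambda|E|\le1$, we conclude that $\max G\le C$.

Therefore $F(s,\lambda)\le1\wedge C(\lambda s^{1/a})^{-\gamma}$ for all $\lambda$ and all $s\le t\wedge1$, and
\[
\|\psi(s)\|_{L^p}^p=p(p-1)\int_0^\infty\lambda^{p-2}F(s,\lambda)\,d\lambda\le Cs^{-(p-1)/a}.\qedhere
\]
\end{proof}

\section{Integrability of densities without a divergence condition}\label{s:poisson}

In this section $\alpha=1$, the space is $\R^d$, and $v$ satisfies \eqref{class}. The constants $C$ depend only on $d$. Let $0<\delta\le\frac1{8d}$ and $p=1+\delta$. For a density $\psi$ at a fixed time, we use the Poisson kernel $P_y$ to define
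\[
u=P_y*\psi>0,\qquad B=\frac{P_y*(\bv\psi)}u
\]
on the half-space $\{y>0\}$. Double integrals are taken over the half-space, and $\nabla,\Delta$ act on $(x,y)$. Note that
\begin{equation}\label{decay}
\int u^p\,dx\le\|P_y\|_{L^\infty}^\delta\le Cy^{-d\delta}.
\end{equation}
Since $|\nabla^kP_y|\le C_ky^{-k}P_y$ and $v$ is bounded, we also have the qualitative bounds $\nabla^ku=O(y^{-k}u)$ and $\nabla^kB=O(y^{-k})$. They justify the integrations by parts below.

\subsection{Two square function estimates}

\begin{prop}\label{square}
With these notations,
\[
\iint y\,u^{p-2}|\nabla u|^2=\frac{\|\psi\|_{L^p}^p}{p\delta},\qquad
\iint y\,u^p|\nabla B|^2\le C\Big(M+\frac K\delta\Big)^2\|\psi\|_{L^p}^p.
\]
\end{prop}

\begin{proof}
If $G$ is smooth and $\nabla^kG=O(y^{-k}u^p)$ for $k\le2$, then \eqref{decay} and two integrations by parts give
\begin{equation}\label{green}
\iint(y-\eps)_+\,\Delta G=\int G(x,\eps)\,dx .
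\end{equation}
The first identity follows by taking $G=u^p$, for which $\Delta G=p\delta u^{p-2}|\nabla u|^2$, and letting $\eps\to0$.

Let $W=P_y*\bv_2$. By the Fefferman--Stein theorem, $y|\nabla W|^2dx\,dy$ is a Carleson measure of norm at most $CK^2$ (see \cite[Ch.~II and~IV]{St}). The Carleson embedding and the maximal theorem yield
\begin{equation}\label{carleson}
\iint y\,u^p|\nabla W|^2\le CK^2\int(\mathcal M\psi)^p\le\frac{CK^2}\delta\|\psi\|_{L^p}^p .
\end{equation}

Let $D$ be a component of $B-W$, and write $W$ for the corresponding component of $W$. Since $u$, $uB$ and $W$ are harmonic, $u\Delta D=-2\nabla u\cdot(\nabla D+\nabla W)$. With $X=D\nabla u/u$, a direct computation gives
\[
u^{-p}\Delta(u^pD^2)=p\delta|X|^2+4\delta X\cdot\nabla D+2|\nabla D|^2-4X\cdot\nabla W.
\]
We use $4\delta|X||\nabla D|\le|\nabla D|^2+4\delta^2|X|^2$ and $4|X||\nabla W|\le\frac\delta2|X|^2+\frac8\delta|\nabla W|^2$. As $4\delta^2+\frac\delta2\le p\delta$, we obtain
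\[
\Delta(u^pD^2)\ge u^p|\nabla D|^2-\frac8\delta u^p|\nabla W|^2 .
\]
The function $B-W$ is bounded, and it converges to $\bv_1$ almost everywhere on $\{\psi>0\}$ as $y\to0$. Also $u\le\mathcal M\psi\in L^p$. So \eqref{green} with $\eps\to0$ gives
\[
\iint y\,u^p|\nabla D|^2\le M^2\|\psi\|_{L^p}^p+\frac8\delta\iint y\,u^p|\nabla W|^2 .
\]
We sum over the components and use \eqref{carleson}.
\end{proof}

\subsection{A Krylov-type estimate}

\begin{prop}\label{krylovProp}
There is $c_d\in(0,\frac1{8d}]$ with the following property. If $K(1+M)\le c_d$ and $\delta=c_d(1+M)^{-2}$, then every density satisfies
\[
\int_0^r\|\psi(s)\|_{L^{1+\delta}}^{1+\delta}\,ds\le Cr^{1-d\delta},\qquad 0<r\le t.
\]
\end{prop}

\begin{proof}
The choice of $\delta$ ensures that $\sqrt\delta\,(M+K/\delta)\le2\sqrt{c_d}$. Convolving \eqref{dual} with $P_y$ gives $\partial_su=\partial_yu-\div_x(uB)$. Hence $\mathcal E(s,y)=\int u^p\,dx$ satisfies
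\begin{equation}\label{transportE}
\partial_s\mathcal E=\partial_y\mathcal E+I,\qquad I=\delta\int B\cdot\nabla_x(u^p)\,dx=-\delta\int u^p\div_xB\,dx.
\end{equation}
The function $I$ is bounded near $y=0$, because $\psi$ is smooth, and it is $O(y^{-1-d\delta})$ at infinity. Its derivative has a Jacobian structure, in which no second derivative appears:
\[
\partial_yI=\delta\int\big(\partial_yB\cdot\nabla_x(u^p)-\div_xB\;\partial_y(u^p)\big)\,dx.
\]
We write $\int_\eps^\infty I\,dy=-\int(y-\eps)_+\partial_yI\,dy$ and let $\eps\to0$. The Cauchy--Schwarz inequality and proposition~\ref{square} give
\[
\Big|\int_0^\infty I\,dy\Big|\le C\delta\iint y\,u^{p-1}|\nabla u||\nabla B|\le C\sqrt{c_d}\,\|\psi\|_{L^p}^p .
\]
For the tail, the last expression of $I$ in \eqref{transportE} and \eqref{decay} give
\[
\Big|\int_r^\infty I\,dy\Big|\le C\delta\Big(\iint y\,u^p|\nabla B|^2\Big)^{1/2}\Big(\int_r^\infty y^{-1-d\delta}dy\Big)^{1/2}\le C\sqrt{c_d}\,\|\psi\|_{L^p}^{p/2}r^{-d\delta/2}.
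\]
Now integrate \eqref{transportE} over $0<y<r$, recalling that $\mathcal E(s,0)=\|\psi(s)\|_{L^p}^p$. If $c_d$ is small enough, we obtain
\[
\frac d{ds}\int_0^r\mathcal E(s,y)\,dy+\frac12\|\psi(s)\|_{L^p}^p\le Cr^{-d\delta}.
\]
By \eqref{decay}, $\int_0^r\mathcal E(0,y)\,dy\le Cr^{1-d\delta}$. An integration in $s$ concludes the proof.
\end{proof}

\section{Imitation of arbitrary fields by homogenization}\label{s:hom}

In this section $\alpha=1$ and the space is $\T^d$. Given an interval $[t_0,t_1]$ and smooth data at $t_0$, we denote by $\theta^v$ the solution associated with the field $v$. The maximum principle gives, for any $\tilde\theta$ that is Lipschitz in time and smooth in space,
\begin{equation}\label{stab}
\|\tilde\theta-\theta^v\|_{L^\infty_{t,x}}\le\|(\tilde\theta-\theta^v)(t_0)\|_{L^\infty}+\int_{t_0}^{t_1}\|(\partial_t+\Lambda-v\cdot\nabla)\tilde\theta\|_{L^\infty}\,dt .
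\end{equation}
We also use the following bound, which is immediate from the Fourier series of $A$:
\begin{equation}\label{wave}
\|\Lambda(Ae^{in\cdot x})-|n|Ae^{in\cdot x}\|_{L^\infty}\le\sum_{\ell\in\Z^d}|\ell||\hat A(\ell)|,\qquad n\in\Z^d.
\end{equation}

\subsection{Attainable fields}

Set $\|v\|_*=\|v\|_{\BMO}+\sup_t\fint_{\T^d}|v|$.

\begin{dfn}
If $d\ge2$, fix $M,K>0$. A field is \emph{admissible} if it is a sum $v_1+v_2$ of regular fields with $\|v_1\|_{L^\infty}\le M$, $\div v_2=0$ and $\|v_2\|_*\le K$, one of which vanishes at each time. If $d=1$, a field is admissible if it is regular and $\|v\|_*\le60$.

A regular field $V$ on $\R\times\T^d$ is \emph{attainable} if, for every interval $[t_0,t_1]$, all smooth data at $t_0$ and every $\eta>0$, there is an admissible $v$, with compact support in $(t_0,t_1)$, such that $\|\theta^v-\theta^V\|_{L^\infty_{t,x}}\le\eta$.
\end{dfn}

Admissible fields are attainable: multiply them by a cut-off in time and use \eqref{stab}. Also, $V$ is attainable if, for every interval and all data, $\theta^V$ is a uniform limit of solutions associated with attainable fields.

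\begin{prop}\label{convex}
The set of attainable fields is convex.
\end{prop}

\begin{proof}
Let $V=\lambda V_1+(1-\lambda)V_2$, with $V_1,V_2$ attainable and $0<\lambda<1$. Divide $[t_0,t_1]$ into $n$ equal intervals. Let $V^n$ equal $V_1$ on the first fraction $\lambda$ of each of them, and $V_2$ on the rest. Then $Z=\int_{t_0}^t(V^n-V)$ is $O(1/n)$, together with its space derivatives. Applying \eqref{stab} to $\tilde\theta=\theta^V+Z\cdot\nabla\theta^V$ gives $\theta^{V^n}-\theta^V=O(1/n)$.

Now fix $n$. On each of the $2n$ intervals, approximate $\theta^{V^n}$ using an admissible field supported in that interval. The sum of these fields is admissible, and the errors add up by \eqref{stab}.
\end{proof}

\subsection{A periodic cell with a large effective velocity}

Here functions depend on $(t,y)\in\T^2$, the operator $\Lambda$ acts on $y$, and $\langle\cdot\rangle$ is the average over $\T^2$.

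\begin{prop}\label{cell}
There is an absolute constant $c>0$ such that, for each $R>0$, there are $b,w,\rho\in C^\infty(\T^2)$ satisfying
\begin{gather}
-\partial_t\rho+\Lambda\rho+\partial_y(b\rho)=0,\qquad \rho>0,\qquad \fint_\T\rho\,dy=1,\qquad |b|\le R,\qquad \langle b\rho\rangle=0,\label{cell1}\\
\fint_\T w\,dy=0,\qquad \|w\|_{\BMO}\le1,\qquad \langle w\rho\rangle\ge cR(1+R).\label{cell2}
\end{gather}
\end{prop}

\begin{proof}
For $\Psi\in C^\infty(\T^2)$, put
\[
\rho=1+\partial_y\Psi,\qquad h=\partial_t\Psi-\Lambda\Psi,\qquad b=h/\rho .
\]
Then \eqref{cell1} holds as soon as $\rho>0$ and $|b|\le R$. The choice $\Psi=\frac R{1+R}\sin y$ and $w=\cos y$ gives $\langle w\rho\rangle=\frac R{2(1+R)}$. This settles any bounded range of $R$, so we may assume that $R\ge4$ is large.

\paragraph{Step 1. Increasing the entropy.}
Let $\mathcal H=\langle\rho\log\rho\rangle$ and $\mathcal Q=\langle\rho b^2\rangle$. Suppose that $\rho>0$, $|b|<R$ and $\mathcal Q\le R^2/8$. We construct $\tilde\Psi$ such that
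\begin{equation}\label{increment}
\tilde\rho>0,\qquad|\tilde b|<R,\qquad \tilde{\mathcal H}\ge\mathcal H+\tfrac1{100},\qquad \tilde{\mathcal Q}\le\mathcal Q+1.
\end{equation}
By Chebyshev's inequality, the open set $\{|b|<R/2\}$ carries at least half of the mass of $\rho$. So it contains finitely many disjoint squares $Q_i\subset(0,2\pi)^2$, as small as we wish, with cut-offs $a_i\in C_c^\infty(Q_i;[0,\frac12])$ such that $a=\sum a_i$ satisfies $\langle\rho a^2\rangle\ge\frac1{10}$. Let $\rho_i,b_i$ be the values of $\rho,b$ at the center of $Q_i$. For an integer $k$, set $\vartheta=k(y+b_it)$ on $Q_i$, and
\[
\tilde\Psi=\Psi+\frac1k\sum_i\rho_ia_i\sin\vartheta.
\]
Below, $o(1)$ denotes errors that are uniformly small if we first choose the squares small and then $k$ large. By \eqref{wave},
\[
\tilde\rho=\rho(1+a\cos\vartheta)+o(1),\qquad \tilde h=\rho\big(b(1+a\cos\vartheta)-a\sin\vartheta\big)+o(1).
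\]
Hence $\tilde\rho>0$ and
\[
\tilde b=b-\frac{a\sin\vartheta}{1+a\cos\vartheta}+o(1).
\]
The fraction is bounded by $1$ and vanishes where $|b|\ge R/2$, so $|\tilde b|<R$. We now average over the fast phase $\vartheta$, using $(1+z)\log(1+z)\ge z+z^2/3$ for $|z|\le\frac12$. This gives
\[
\tilde{\mathcal H}\ge\mathcal H+\tfrac16\langle\rho a^2\rangle-o(1),\qquad
\tilde{\mathcal Q}=\mathcal Q+\Big\langle\frac{\rho a^2\sin^2\vartheta}{1+a\cos\vartheta}\Big\rangle+o(1),
\]
and \eqref{increment} follows. Starting from $\Psi=0$, we can repeat this step $\lfloor R^2/8\rfloor+1$ times. We obtain \eqref{cell1} with $\mathcal H\ge R^2/800$.

\paragraph{Step 2. Choice of $w$.}
Let $g=\log\mathcal M\rho$, where $\mathcal M$ acts on $y\in\R$. This function is continuous and periodic, and $g\ge\log\rho$. By the theorem of R.~Coifman and R.~Rochberg~\cite{CR}, the logarithm of a maximal function has BMO norm at most an absolute constant $C$. Since $\fint_\T\rho\,dy=1$, the weak $(1,1)$ inequality gives $\fint_\T g\,dy\le C$. So $(g-\fint_\T g\,dy)/C$ has BMO norm at most $1$, and its average against $\rho$ is at least $\mathcal H/C-1$. For large $R$, a mollification of this function satisfies \eqref{cell2}.
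\end{proof}

\begin{prop}\label{corrector}
Assume \eqref{cell1}. If $g\in C^\infty(\T^2)$ and $\langle g\rho\rangle=0$, then $(\partial_t+\Lambda-b\partial_y)\chi=g$ has a solution $\chi\in C^\infty(\T^2)$.
\end{prop}

\begin{proof}
Let $S$ be the solution operator of the homogeneous equation over one period. By energy estimates, $S$ maps $L^2(\T)$ boundedly into every $H^k(\T)$, so it is compact. At a maximum point of a periodic homogeneous solution, $\Lambda\chi=0$, which forces $\chi$ to be constant. By the Fredholm alternative, the range of $\mathrm{Id}-S$ thus has codimension one. Since homogeneous solutions conserve $\int\chi\rho\,dy$, this range is the orthogonal complement of $\rho(0,\cdot)$.

Let $\chi_*$ solve the equation with source $g$ and zero data. Then $\int\chi_*(2\pi)\rho(0)\,dy=\int_{\T^2}g\rho=0$. So there is $f$ with $f=Sf+\chi_*(2\pi)$. It is smooth, and the solution with data $f$ is periodic.
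\end{proof}

\subsection{Iteration in dimension $d\ge2$}

\begin{prop}\label{all2}
There is $C_d$ such that, if $d\ge2$, $M>0$ and $K(1+M)\ge C_d$, then every regular field is attainable.
\end{prop}

\begin{proof}
Regular fields bounded by $M$ are attainable. Suppose that all regular fields bounded by some $R\ge M$ are attainable. It is enough to show the same for $2R$.

Take the cell of proposition~\ref{cell} with parameter $R/2$, and let $m=\langle w\rho\rangle\ge cR(1+R)/4$. Fix two indices $i\ne j$ and a regular scalar function $f$ with $|f|\le K/12$. For $1/\eps\in\mathbb N$ and a function $g$ on $\T^2$, write $g^\eps=g(t/\eps,x_i/\eps)$. Let $W$ be a smooth periodic primitive of $w$ in $y$, and define
\[
U_\eps=\partial_i(\eps fW^\eps)\,e_j-\partial_j(\eps fW^\eps)\,e_i=fw^\eps e_j+O(\eps),\qquad V_\eps=b^\eps e_i+U_\eps.
\]

\paragraph{Step 1. The field $V_\eps$ is attainable.}
Clearly $\div U_\eps=0$. On cubes of side at most $2\pi\eps$, the mean oscillation of $fw^\eps$ is at most $\|f\|_{L^\infty}+O(\eps)$. By \eqref{cell2}, $\fint_\T|w|\,dy\le1$. So on larger cubes the mean of $|w^\eps|$ is at most $2$, and the mean oscillation of $fw^\eps$ is at most $4\|f\|_{L^\infty}$. Thus $\|U_\eps\|_*\le5K/12+O(\eps)$, and $2U_\eps$ is admissible for small $\eps$. The field $2b^\eps e_i$ is bounded by $R$, hence attainable. By proposition~\ref{convex}, so is $V_\eps$.

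\paragraph{Step 2. The effective field.}
Let $\theta$ be a solution associated with the field $mfe_j$. Proposition~\ref{corrector} provides correctors $\chi_1$ and $\chi_2$ for the sources $b$ and $w-m$. Set
\[
\tilde\theta=\theta+\eps\chi_1^\eps\,\partial_i\theta+\eps\chi_2^\eps\,f\partial_j\theta.
\]
For smooth $A(t,x)$ and $\chi(t,y)$, expand $\chi$ in a Fourier series and use \eqref{wave}. Since $U_\eps\cdot e_i=O(\eps)$, we get
\[
(\partial_t+\Lambda-V_\eps\cdot\nabla)(\eps\chi^\eps A)=\big((\partial_t+\Lambda-b\partial_y)\chi\big)^\eps A+O(\eps).
\]
On the other hand,
\[
(\partial_t+\Lambda-V_\eps\cdot\nabla)\theta=-b^\eps\partial_i\theta-(w^\eps-m)f\partial_j\theta+O(\eps).
\]
The leading terms cancel, and \eqref{stab} gives $\theta^{V_\eps}-\theta=O(\eps)$. Hence $mfe_j$ is attainable.

\paragraph{Step 3. Conclusion.}
Write $V=\frac1d\sum_jd\,V_je_j$. By proposition~\ref{convex}, every regular field bounded by $Km/(12d)$ is attainable. Finally,
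\[
\frac{Km}{12d}\ge\frac{cK(1+M)}{48d}R\ge2R
\]
if $C_d=96d/c$.
\end{proof}

\subsection{Modifications in dimension one}

In dimension one there are no shear flows. We use instead a hierarchy of moving traps, each of which is slightly faster than the field it imitates.

Fix $\zeta\in C^\infty(\T;[0,1])$, equal to $1$ on an arc of length $\pi$ and to $0$ on an arc of length $\pi/2$. For $g\ge0$, let
\[
\varphi=\arctan(g\zeta),\qquad\bar\varphi=\fint_\T\varphi\in\big[0,\tfrac{3\pi}8\big],\qquad J(g)=\tan\bar\varphi\in[0,3].
\]
Note that $J(0)=0$. Let $H$ be the conjugate function operator, so that $\Lambda=H\partial_y$. The function $e^{H\varphi-i\varphi}/\cos\bar\varphi$ is the boundary value of a holomorphic function on the disc, with mean $1-iJ(g)$. Its real part $\rho$ therefore has mean $1$, and its imaginary part is $H\rho-J(g)=-g\zeta\rho$. The mean-free primitive $\chi_g$ of $\rho-1$ is smooth in $(g,y)$, and
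\begin{equation}\label{trap}
\Lambda\chi_g+g\zeta\,(1+\chi_g')=J(g).
\end{equation}

\begin{prop}\label{step1d}
Let $V$ and $g\ge0$ be smooth on $[t_0,t_1]\times\T$. Let $\phi$ solve $\partial_t\phi=(V+J(g))\partial_x\phi$ with $\phi(t_0,x)=x$. For $k\in\mathbb N$, put
\[
V^k=V+J(g)-g\,\zeta(k\phi).
\]
Then $\theta^{V^k}\to\theta^V$ uniformly as $k\to\infty$, for all smooth data.
\end{prop}

\begin{proof}
At each time, $\phi$ is an increasing diffeomorphism of the circle. Let $A$ be smooth and $n\ge1$. By non-stationary phase, the Fourier coefficient of $Ae^{in\phi}$ of index $\ell<0$ is $O(\|A\|_{C^3}(n+|\ell|)^{-3})$. The symbol of $\Lambda+i\partial_x$ vanishes for $\ell\ge0$, so
\[
\Lambda(Ae^{in\phi})=|n|\,\partial_x\phi\,Ae^{in\phi}+O(\|A\|_{C^3}).
\]
By conjugation, this also holds for $n\le-1$. Let $\theta=\theta^V$ and
\[
\tilde\theta=\theta+\frac{\partial_x\theta}{k\,\partial_x\phi}\,\chi_g(k\phi).
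\]
Expanding $\chi_g$ in a Fourier series, we find
\[
(\partial_t+\Lambda-V^k\partial_x)\tilde\theta=\partial_x\theta\,\big(g\zeta-J(g)+g\zeta\chi_g'+\Lambda\chi_g\big)\big|_{y=k\phi}+O(1/k).
\]
The bracket vanishes by \eqref{trap}, and \eqref{stab} applies.
\end{proof}

\begin{prop}\label{all1}
If $d=1$, every regular field is attainable.
\end{prop}

\begin{proof}
By the reflection $x\mapsto-x$ and proposition~\ref{convex}, we may assume $V\ge0$. Fix an interval, the data, a tolerance $\eta$, and an integer $n\ge1+\sup V$. Choose a smooth non-decreasing function $\Xi$ with $\Xi(z)=0$ for $z\le3$, $\Xi(z)=z-4$ for $z\ge5$, and $\Xi(z)\ge z-4$ for all $z$. Choose also a smooth $\Gamma:\T\to(0,1]$, with mean less than $\frac23$, which equals $1$ wherever $\zeta<1$.

\paragraph{Step 1. Construction.}
We define $V_l=f_l+g_l$ for $0\le l\le n$, starting from $f_0=0$ and $g_0=V$. Let $V_l$ be the field given by proposition~\ref{step1d} for the pair $(V_{l-1},g_{l-1})$, with phase $\phi_l$ and frequency $k_l$. Set
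\[
z_l=V_l-f_{l-1}=g_{l-1}\big(1-\zeta(k_l\phi_l)\big)+J(g_{l-1})\ge0,\qquad g_l=\Xi(z_l),\qquad f_l=V_l-g_l.
\]
Write $\Gamma_l=\Gamma(k_l\phi_l)$. The properties of $J$ and $\Xi$ give
\[
0\le f_l-f_{l-1}\le4\cdot\mathbf 1_{\{g_{l-1}>0\}},\qquad
\mathbf 1_{\{g_l>0\}}\le\Gamma_l\,\mathbf 1_{\{g_{l-1}>0\}},\qquad
g_l\le\max\{g_{l-1}-1,1\}.
\]
In particular, $0\le g_n\le1$.

Put $r_0=\infty$. Once $f_l$ is defined, choose $r_l\in(0,1\wedge r_{l-1})$ such that, at each time, $f_l$ oscillates by at most $1$ on intervals of length $r_l$. The frequency $k_l$ is chosen after $r_{l-1}$, so large that $\|\theta^{V_l}-\theta^{V_{l-1}}\|_{L^\infty}\le\eta/n$ and
\begin{equation}\label{equi}
\fint_I\Gamma_j\cdots\Gamma_l\le\frac23\fint_I\Gamma_j\cdots\Gamma_{l-1}
\end{equation}
for all $1\le j\le l$, all times, and all intervals with $|I|\ge r_{l-1}$. (An empty product equals $1$.) This is possible because, for a fixed smooth $\Pi>0$, one integration by parts gives $\int_I\Pi\,(\Gamma_l-\fint\Gamma)=O((1+|I|)/k_l)$.

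\paragraph{Step 2. The BMO bound.}
Fix a time and an interval $I$. Let $j\le n$ be the largest index with $|I|\le r_j$. Then \eqref{equi} applies to $I$ for every $l\ge j+2$, so
\[
\fint_I(f_n-f_j)\le4\sum_{l=j}^{n-1}\fint_I\mathbf 1_{\{g_l>0\}}\le4\Big(2+\sum_{i\ge1}(2/3)^i\Big)=16.
\]
Thus $V_n$ is within $18$ of a constant, in the mean over $I$, and $\|V_n\|_{\BMO}\le36$. Taking for $I$ a full period gives $j=0$ and $\fint_\T|V_n|\le17$. After a cut-off in time, $V_n$ is admissible, and by \eqref{stab} we can keep its solution within $2\eta$ of $\theta^V$.
\end{proof}

\section{Proof of the theorems}\label{s:proof}

\subsection{H\"older estimates}

\begin{proof}[Proof of theorem~\ref{thmA}(a)]
If $\alpha=1$, proposition~\ref{largeDiv} with a large exponent $q$ gives \eqref{krylov}. In the periodic case, we apply it to the periodization of a density on $\R^d$, whose $L^p(\T^d)$ norm dominates the $L^p(\R^d)$ norm of that density. For all $\alpha\le1$, proposition~\ref{criterion} then gives \eqref{prop}, and \eqref{reg} for $q=\infty$.

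For $1+N/\sigma<q<\infty$, \eqref{transfer} and proposition~\ref{largeDiv} give $\|\theta(t/2)\|_{L^\infty}\le Ct^{-d/(\alpha q)}\|\theta_0\|_{L^q}$. We conclude with the case $q=\infty$ on $[t/2,t]$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmB}]
The periodic case is a special case of $\R^d$. Proposition~\ref{krylovProp} and H\"older's inequality in time give \eqref{krylov}, with $p=1+\delta$ and $q=1+1/\delta\ge8d$. As $\|v\|_{\BMO}\le2M+c_d$, proposition~\ref{criterion} applies.
\end{proof}

\subsection{Loss of continuity}

\begin{proof}[Proof of theorem~\ref{thmC}]
By propositions~\ref{all2} and~\ref{all1}, every regular field is attainable in cases (a) and (b).

\paragraph{Step 1. Rapid compression.}
Let $\theta_*$ be smooth on $\T^d$, and let $\eta>0$. Choose a smooth field $U(x)$ whose flow $\Phi$ sends, in unit time, two points $x,y$ with $|x-y|\le\eta$ to a maximum and a minimum point of $\theta_*$. A truncated dilation field will do. The function $\theta_*\circ\Phi_{(t-t_0)/\tau}$ solves the equation with field $U/\tau$, up to an error bounded independently of $\tau$ on $[t_0,t_0+\tau]$. We use \eqref{stab} and the attainability of $U/\tau$. For any $t_0$ and all small $\tau$, we obtain an admissible field supported in $(t_0,t_0+\tau)$ whose solution with data $\theta_*$ satisfies
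\begin{equation}\label{compress}
\theta(t_0+\tau,x)-\theta(t_0+\tau,y)\ge\osc\theta_*-\eta .
\end{equation}

\paragraph{Step 2. Proof of (a) and (b).}
Start from $\theta_0=\sin x_1$, whose oscillation is $2$. Apply step~1 on consecutive intervals $[t_{n-1},t_n]$, with $\eta=2^{-n}$ and $\tau\le2^{-n}$. The resulting fields are smooth on $[0,T)\times\T^d$, where $T=\lim t_n\le1$, and they satisfy the required bounds. There are points with $|x_n-y_n|\le2^{-n}$ and $\theta(t_n,x_n)-\theta(t_n,y_n)\ge1$. So $\theta$ has no continuous extension to $t=T$.

\paragraph{Step 3. Proof of (c).}
Work first on $\T^{d'}$. Let the field vanish until time $1-\tau$, so that $\theta(1-\tau)=e^{\tau-1}\sin x_1$, and then apply step~1. For each small $\eta$, we get an admissible field $v$, supported in $(0,1)$, such that $\theta^v(1,\cdot)$ varies by at least $\frac12$ between two points at distance at most $\eta$. Extend $v$ periodically in time, with period $1$, and define on $\R^{d'}\times\R$ the time-independent field
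\[
\tilde v(x,z)=\big(v(z/n,x),-n\big).
\]
Let $\theta(t,x;\tau')$ be the solution with field $v(t+\tau',x)$ and data $\sin x_1$. It is smooth, and periodic in $\tau'$. The function $\Theta(t,x,z)=\theta(t,x;z/n-t)$ satisfies
\[
(\partial_t+\Lambda_{x,z}-\tilde v\cdot\nabla)\Theta=(\Lambda_{x,z}-\Lambda_x)\Theta=O(1/n),
\]
as one sees from its Fourier series. By the maximum principle, the solution associated with $\tilde v$ equals $\theta^v(1,x)+O(1/n)$ at the point $(1,x,n)$. Taking $n$ large for each $\eta$, we obtain a family that is not equicontinuous.

It remains to bound $\tilde v$. Write $v=v_1+v_2$, with $v_1=0$ if $d'=1$, and put $\tilde v_1=(v_1(z/n,x),0)$ and $\tilde v_2=(v_2(z/n,x),-n)$. On cubes of side at most $2\pi$, the mean oscillation of $\tilde v_2$ is at most $\|v_2\|_{\BMO}+O(1/n)$. On larger cubes, it is at most $2^{d'+1}\sup_t\fint_{\T^{d'}}|v_2|$. Also $\|\tilde v_1\|_{L^\infty}=\|v_1\|_{L^\infty}$, and $\div\tilde v_2=0$ if $\div v_2=0$.

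For the first assertion of (c), take $d'=1$ and add idle variables. For the second, take $d'=d-1$, replace $K$ by $2^{-d-1}K$, and enlarge $C_d$ accordingly.
\end{proof}

\appendix
\section{Appendix: the sub-critical case}

\begin{proof}[Proof of theorem~\ref{thmA}(b)]
Let $G_\tau$ be the kernel of $e^{-\tau\Lambda^\alpha}$ on $\R^d$. It satisfies $|\nabla G_\tau(x)|\le C\tau^{-(d+1)/\alpha}(1+\tau^{-1/\alpha}|x|)^{-d-1}$. If $\bar v$ is the average of $v$ on $\ball(\xi,1)$ and $\tau\le1$, a dyadic decomposition gives
\[
\int|v-\bar v|\,|\nabla G_\tau(x-\xi)|\,dx\le CK\tau^{-1/\alpha}\log(e/\tau).
\]
As $\alpha>1$, the integral $\kappa(\tau)$ of the right-hand side over $(0,\tau)$ tends to $0$ with $\tau$.

To estimate $\nabla\theta(t,x)$ or $\psi(s,x)$, write Duhamel's formula in the frame that follows the averaged field on unit balls and ends at the point $x$. For $\psi$, move the divergence onto the kernel. This gives
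\begin{align*}
\|\nabla\theta(t)\|_{L^\infty}&\le\|\nabla G_\tau*\theta(t-\tau)\|_{L^\infty}+\kappa(\tau)\sup_{[t-\tau,t]}\|\nabla\theta\|_{L^\infty},\\
\|\psi(s)\|_{L^\infty}&\le C\tau^{-d/\alpha}+\kappa(\tau)\sup_{[s-\tau,s]}\|\psi\|_{L^\infty}.
\end{align*}
The second inequality also holds for densities on $\T^d$. Fix $\eps\le\frac12$ with $2^{(d+1)/\alpha}\kappa(\eps)\le\frac12$. Take $\tau=\eps t$ and $\tau=\eps s$ respectively, and absorb the last terms into $\sup t^{1/\alpha}\|\nabla\theta(t)\|_{L^\infty}$ and $\sup s^{d/\alpha}\|\psi(s)\|_{L^\infty}$. For times at most $1$, we obtain
\[
\|\nabla\theta(t)\|_{L^\infty}\le Ct^{-1/\alpha}\|\theta_0\|_{L^\infty},\qquad\|\psi(s)\|_{L^\infty}\le Cs^{-d/\alpha}.
\]
Interpolation and \eqref{transfer} give \eqref{reg} for all $1\le q\le\infty$.

Taking instead $\tau=t\le\eps$ gives $\|\nabla\theta(t)\|_{L^\infty}\le2\|\nabla\theta_0\|_{L^\infty}$. By iteration, the solution operator is bounded on $W^{1,\infty}$ for $t\le1$. It is also bounded on $L^\infty$, hence on $C^\beta$ by interpolation. For $t\ge1$, \eqref{prop} follows from \eqref{reg} on $[t-1,t]$.
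\end{proof}

\end{document}
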